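# Infrared structure of $e^+e^-\to 3$ jets at N³LO

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a local subtraction for the next-to-next-to-next-to-leading order (N³LO) QCD corrections to infrared-safe three-jet observables in electron–positron annihilation, in full colour. An average over the total momentum removes all recoil, and the subtraction terms then follow from one soft and one collinear recursion. Taking the standard factorisation of QCD amplitudes as input, we show to all orders that these terms cancel every unresolved limit and integrate to inclusive jet functions and threshold soft functions. The infrared poles cancel analytically in each partonic channel. At N³LO the integrated terms are known in closed form in all colour factors but one. That one contains in addition a convergent four-dimensional integral of soft currents, which we construct. No slicing parameter appears. We give no numerical results.

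## 1. Introduction

Three-jet production is the simplest process in electron–positron annihilation whose rate is proportional to the strong coupling. Jet rates and event shapes are therefore a standard source of $\alpha_s$, with a precision limited by theory. Their NNLO corrections were first obtained by Gehrmann-De Ridder, Gehrmann, Glover and Heinrich [1], and have since been recomputed in several ways [2]. The next term is the N³LO correction, of order $\alpha_s^4$.

The process has also guided the treatment of infrared singularities since the first NLO calculations [3]. It has three hard radiators, so it shows effects that are absent for two jets. In the antenna subtraction of [1] these require separate large-angle soft terms. Spin correlations cancel there only after an azimuthal average.

Much of the input for N³LO now exists. The three-loop three-parton amplitudes are known in full colour [4], and the four-jet rate has been computed at NNLO [5]. The required soft currents [6] and splitting amplitudes [7] are also available.

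Methods for combining these pieces are less advanced. Antenna subtraction has reached N³LO for two jets, and further terms are known to be needed for three radiators [8]. $N$-jettiness slicing has reached N³LO at leading colour, with numerical soft functions [9]. A projection-to-Born method without slicing has been proposed for three jets at NNLO [10]. To our knowledge, no local N³LO subtraction for three jets has been given.

In the present paper we construct one, using several earlier ideas:

- Feige, Schwartz and Yan [11] removed the soft limits of collinear matrix elements recursively and suggested using the result for subtraction.
- Magnea et al. [12] defined counterterms through matrix elements of fields and Wilson lines, and analysed their strongly ordered limits.
- Soft singularities are removed before collinear ones in [13]. General-order formulations were discussed in [14].
- Relaxing momentum conservation with a weight function is familiar from [15].

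What we add is a set of subtraction terms that reproduces itself in all its own unresolved limits and whose three-loop integrals are known. We also show that every channel is then finite. The factorisation properties stated in Sections 3 and 4 are taken as input and are not rederived.

Section 2 sets up the cross section. Section 3 gives the mappings and unresolved limits, and Section 4 lists the parton-level ingredients. The soft and collinear subtraction terms are constructed in Sections 5 and 6. Section 7 contains the N³LO channels, and Section 8 treats the one colour factor that needs more work. We conclude in Section 9.

## 2. Perturbative calculation of jet observables without recoil

We work in $d=4-2\epsilon$ dimensions with $N$ colours, $N_F$ massless flavours and $a=\alpha_s(\mu)/4\pi$. For a set $I$ of $n$ partons, $|M_I\rangle$ is the renormalised amplitude for $\gamma^*\to I$. The measurement $O$ is infrared safe and vanishes near two-jet configurations. It is evaluated in the rest frame of $q=\sum p_i$, with momenta in units of $\sqrt{q^2}$.

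Let $\sigma(q^2)$ be the integral of $O|M|^2$ over all final states of momentum $q$, with the photon indices contracted. Up to normalisation, this is the orientation-averaged cross section. Through N$^k$LO it equals $q^2$ times a polynomial of degree $k$ in $\ln q^2$. Choose a smooth function $h$, compactly supported inside the forward light cone, with

$$\int\frac{d^4q}{(2\pi)^4}\,h(q)\,\frac{q^2}{Q^2}\ln^l\frac{q^2}{Q^2}=\delta_{l0},\qquad l=0,\dots,k. \tag{2.1}$$

Integration against $h$ removes the momentum-conserving delta function. To this order, and for $\epsilon\to0$,

$$\sigma(Q^2)=\sum_n\int d\Pi_n\,{\rm Tr}\,\rho_I,\qquad \rho_I=h\,O\,|M_I\rangle\langle M_I|, \tag{2.2}$$

$$d\Pi_n=\frac1{n!}\sum_{\rm flavours}\prod_{i}[dp_i],\qquad [dp]=\frac{d^{d-1}p}{2E\,(2\pi)^{d-1}} .$$

The density $\rho_I$ is a matrix in colour and spin. We write tr for the colour trace and Tr for the trace over all open indices. The momenta in (2.2) are independent, so partons can be removed or merged without changing the others.

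We shall bring (2.2) into the form

$$\sigma(Q^2)=\sum_{n=3}^{3+k}\int d\Pi_n\,\Big(\prod_{i=1}^n\bar j_i\Big)\,{\rm Tr}\,\bar F_n , \tag{2.3}$$

where each integrand is free of poles and absolutely integrable in four dimensions. The factors $j_i$ and $F_n$ are defined in (4.3) and (6.1). A bar indicates that $\overline{\rm MS}$ finite remainders are used throughout.

## 3. Phase space mappings and unresolved limits

### 3.1 Mappings and radiation operators

Fix a timelike vector $x=(1/\Lambda,\vec0)$ and a lightlike vector $n_0=(1,\vec n_0)$. The scale $\Lambda$ is arbitrary and need not be small. For a set $B$ of partons let $P_B$ be its total momentum.

The soft mapping deletes the soft partons. The collinear mapping replaces a cluster $B$ by one parent with momentum

$$\tilde p_B=P_B-\frac{P_B^2}{2\,n_0\cdot P_B}\,n_0 . \tag{3.1}$$

The reduced state is denoted by $I/B$. This mapping adds the light-cone momenta $(n_0\cdot p,\,p_\perp)$, so it is associative.

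Let $\mathbf J_A$ be the all-order current for emitting the partons $A$ from outgoing lightlike Wilson lines. Let $\mathbf{Sp}_B$ be the all-order splitting amplitude with momentum fractions $n_0\cdot p_i/n_0\cdot P_B$. It is the matrix element of a parton field joined to a Wilson line along $n_0$ [16]. Both are defined for arbitrary momenta. We set

$$\mathsf E_AX=e^{-x\cdot P_A}\,\mathbf J_AX\mathbf J_A^\dagger,\qquad 
\mathsf P_BX=e^{-x\cdot(P_B-\tilde p_B)}\,\mathbf{Sp}_B\,X(\tilde p_B)\,\mathbf{Sp}_B^\dagger . \tag{3.2}$$

In $\mathsf E_AX$, all partons of $X$ radiate. We write $\mathsf E^0_A$ for emission inside a cluster, where the radiators are the partons of that cluster and the line $n_0$. The operators $\mathsf E_\emptyset$ and $\mathsf P_{\{i\}}$ are the identity. An operator is zero if the flavours forbid the corresponding emission.

### 3.2 Power counting

Let $\delta(p)$ be the smallest of the variables $E_i/\Lambda$, $\Lambda/E_i$, $\theta_{ij}$ and $\theta_{i0}$, where $\theta_{i0}$ is the angle to $n_0$. All estimates refer to the coefficients of the Laurent series in $\epsilon$.

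We use the standard power counting. On the domain $\delta(p)>\delta$, all ingredients are piecewise Hölder continuous, with bounds that are powers of $1/\delta$. Their singularities are logarithmic. That is, the integral of $|\rho|$, the integrals of $|\mathsf E|$ and $|\mathsf P|$ at fixed parent momenta, and the soft functions below grow at most like a power of $|\ln\delta|$.

For small $r$ and a sufficiently small fixed $\kappa>0$ we consider three kinds of limit.

- **$D$ soft:** the ratios $E_i/\Lambda$ are below $r$ in $D$ and above $r^\kappa$ outside $D$.
- **$B$ collinear:** angles within $B$ are below $r$, and angles from $B$ to other partons and to $n_0$ exceed $r^\kappa$.
- **$D\parallel n_0$:** as in the previous case, with $n_0$ a member of the cluster.

Nothing else is restricted, so nested and overlapping limits are included. A function is *negligible* in a limit if its absolute integral over that region, with $\delta(p)>\delta$, is $O(r^c|\ln\delta|^l)$ for some $c>0$ and some $l$. We write $X\simeq Y$ if $X-Y$ is negligible.

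A function $X$ is *regular* if $|X|\,\delta(p)^{-c}$ is integrable for some $c>0$ and $X$ is Hölder continuous in the mean in the light-cone momenta. Relations between splitting operators are understood to act on regular functions. The cut $\delta$ is then needed only for the partons produced in the splitting.

### 3.3 Factorisation

Leading-power factorisation was derived to all orders in [16], for any relative scaling of soft and collinear momenta. It also applies to operators containing Wilson lines; see eqs. (9) and (11) of [11]. We assume it in the sense of Section 3.2, with remainders that stay power suppressed when further limits are taken. Subtraction at NNLO rests on the same assumption.

If $D$ is soft,

$$\rho_I\simeq\mathsf E_D\,\rho_{I\setminus D},\qquad \mathsf E_A\simeq\mathsf E_D\mathsf E_{A\setminus D},\qquad \mathsf P_B\simeq\mathsf E^0_D\mathsf P_{B\setminus D}. \tag{3.3}$$

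If $D\parallel n_0$, a common factor $\mathsf E'_D$ describes emission along that line:

$$\mathsf E^0_A\simeq\mathsf E'_D\mathsf E^0_{A\setminus D},\qquad \mathsf P_B\simeq\mathsf E'_D\mathsf P_{B\setminus D}. \tag{3.4}$$

Here $D\subset A$ and $D\subsetneq B$. The weights in (3.2) respect (3.4), because a momentum along $n_0$ adds to $P_B$ without changing $\tilde p_B$.

If $B$ is collinear and contained in $I$, $A$ or $B'$, respectively,

$$\rho_I\simeq\mathsf P_B\,\rho_{I/B},\qquad \mathsf E_A\simeq\mathsf P_B\mathsf E_{A/B},\qquad \mathsf P_{B'}\simeq\mathsf P_B\mathsf P_{B'/B}. \tag{3.5}$$

A collinear set $B$ may also contain radiators of $\mathsf E_A$. Let $\mathsf U$ be any colour-conserving operator that produces these radiators from one parent. Colour coherence states that

$$\mathsf E_A\,\mathsf U\simeq(\mathsf E^0_{A\cap B}\mathsf U)\,\mathsf E_{A\setminus B}. \tag{3.6}$$

All relations for $\mathsf E$ hold equally for $\mathsf E^0$.

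## 4. Parton-level contributions to $e^+e^-\to3$ jets up to N³LO

The table shows the highest-order ingredients of each N³LO channel.

| Partons | Matrix element | Soft current | Splitting | Soft and jet functions |
|---|---|---|---|---|
| 6 | tree | triple, tree | $1\to4$, tree | – |
| 5 | one loop | double, one loop | $1\to3$, one loop | one loop |
| 4 | two loops | single, two loops | $1\to2$, two loops | two loops |
| 3 | three loops | – | – | three loops |

### 4.1 Integrated radiation operators

Summing over all emitted states gives

$$\sum_{|A|}\int d\Pi_A\,{\rm Tr}\,\mathsf E_AX_I={\rm Tr}\,\mathbf S_IX_I, \tag{4.1}$$

$$\sum_{|B|}\int d\Pi_B\,{\rm Tr}\,\mathsf P_BX=\int d\Pi_1\,\mathcal J_p\,{\rm Tr}X(p). \tag{4.2}$$

The colour matrix $\mathbf S_I$ is the threshold soft function for the directions $n_i=p_i/E_i$.

In (4.2) the weight is $\exp[-P_B^2\,x\cdot n_0/(2p\cdot n_0)]$. Hence $\mathcal J_p$ is the Laplace transform of the inclusive jet function [17]. It carries no spin dependence, since the integral is invariant under rotations and reflections about the parent. We define

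$$j_p=\mathcal J_p/S_{p0}, \tag{4.3}$$

where the index 0 stands for the line $n_0$.

Put $\bar\Lambda=2e^{-\gamma_E}\Lambda$ and $u_{ij}=n_i\cdot n_j/2$. The renormalised jet functions are known through three loops [18]. They are polynomials in $L=\ln(2E_p\bar\Lambda u_{p0}/\mu^2)$ and begin with

$$\bar{\mathcal J}_q=1+aC_F\Big(2L^2-3L+7-\tfrac{2\pi^2}{3}\Big),$$

$$\bar{\mathcal J}_g=1+a\Big(2NL^2-\beta_0L+N\big(\tfrac{67}9-\tfrac{2\pi^2}3\big)-\tfrac{10}9N_F\Big),$$

with $\beta_0=(11N-2N_F)/3$.

For two lines of Casimir $C$, the renormalised soft function is $\exp(CW_{ij})$ through three loops, with

$$W_{ij}=a\big[2L_{ij}^2+2\zeta_2+4\,{\rm Li}_2(1-u_{ij})\big]+\dots,\qquad L_{ij}=\ln\frac{\bar\Lambda^2u_{ij}}{\mu^2}. \tag{4.4}$$

The full three-loop expression is $\ln S_{\rm F.D.}/C$ of Li and Zhu, eqs. (7), (8) and appendices B, C of [19]. Their logarithm $L_\nu$ is $L_{ij}$, and the argument of their harmonic polylogarithms is $1-u_{ij}$. Their lines are incoming, which gives the same function by CPT.

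For more lines, non-abelian exponentiation [20] gives

$$\bar{\mathbf S}_I=\exp\Big[-\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,W_{ij}+a^2\mathbf\Theta+O(a^3)\Big], \tag{4.5}$$

where $\mathbf\Theta$ is a combination of the operators $f^{abc}\mathbf T_i^a\mathbf T_j^b\mathbf T_k^c$.

This term does not contribute to three-jet production at N³LO. For three lines it vanishes by colour conservation. For four lines it is traced with a spin-summed tree-level density, which is real and symmetric in a real colour basis. In that basis $\mathbf\Theta$ is antisymmetric [21].

We also need the integrated form of (3.6). If $\mathsf U$ produces a collinear cluster $B$ from a parent $p$,

$${\rm tr}\,[\mathbf S_I\mathsf UX]\simeq\langle\mathsf U\rangle\,{\rm tr}\,[\mathbf S_{I/B}X],\qquad 
\langle\mathsf U\rangle={\rm tr}\,[\mathbf S_{B0}\mathsf U]\,\frac1{S_{p0}} . \tag{4.6}$$

In $\langle\mathsf U\rangle$ the parent colour is averaged and the spin indices stay open. This is the refactorisation of [22]. Radiation that resolves the cluster gives a factor independent of the other radiators, so it can be evaluated with $n_0$ as the only other radiator.

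At the orders needed for N³LO, (4.6) follows directly from the dipole form (4.5). For $i\in B$ and $k\notin B$ one has $W_{ik}\to W_{pk}$. The exponent therefore splits into that of $\mathbf S_{I/B}$ and the dipoles inside $B$, and these two parts commute. The same splitting holds for $\mathbf S_{B0}$.

### 4.2 Infrared poles

The following quantities are finite [23,24]:

$$\begin{aligned}
&\bar M_I=\mathbf Z_I^{-1}M_I, &&\bar{\mathbf J}_A=\mathbf Z_I^{-1}\mathbf J_A\mathbf Z_{I\setminus A}, &&\overline{\mathbf{Sp}}_B=\mathbf Z_{B0}^{-1}\mathbf{Sp}_BZ_{p0},\\
&\bar{\mathbf S}_I=\mathbf Z_I^{S\dagger}\mathbf S_I\mathbf Z^S_I, &&\bar j_i=z_i^2j_i .
\end{aligned}\tag{4.7}$$

Here $n_0$ is treated as a parton of arbitrary energy. Each factor is minimal and is fixed by its anomalous dimension through $d\mathbf Z/d\ln\mu=-\mathbf Z\mathbf\Gamma$.

Through three loops, omitting an imaginary multiple of the unit matrix,

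$$\mathbf\Gamma_I=\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,\gamma_c\ln\frac{\mu^2}{4E_iE_ju_{ij}}-\sum_i\big(b_i+\tfrac12f_i\big)+\mathbf\Delta ,$$

$$\mathbf\Gamma^S_I=\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,\gamma_c\ln\frac{\mu^2}{\bar\Lambda^2u_{ij}}-\sum_i\tfrac12f_i+\mathbf\Delta .$$

In these formulae $\gamma_c=4a+\dots$ is the cusp anomalous dimension, $b_i$ is the coefficient of $\delta(1-z)$ in the splitting function, and $f_i$ is the eikonal anomalous dimension. The three-loop non-dipole term $\mathbf\Delta$ depends only on directions.

The jet function obeys $d\ln\bar{\mathcal J}_i/d\ln\mu=-2C_i\gamma_cL+2(b_i+f_i)$ [18]. Dividing by $S_{i0}$ gives the anomalous dimension of $z_i$,

$$\gamma_i=C_i\gamma_c\ln(2E_i/\bar\Lambda)-b_i .$$

Since $\sum_{j\ne i}\mathbf T_i\cdot\mathbf T_j=-C_i$, we find $\mathbf\Gamma_I=\mathbf\Gamma_I^S+\sum_i\gamma_i$. Up to a phase, therefore,

$$\mathbf Z_I=\mathbf Z_I^S\prod_{i\in I}z_i . \tag{4.8}$$

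Beyond three loops, (4.8) is the usual consistency relation of threshold factorisation [24], which we take as input.

## 5. Construction of the soft subtraction term

Define soft-subtracted densities and splitting operators recursively by

$$\rho_I=\sum_{A\subsetneq I}\mathsf E_A\,\hat\rho_{I\setminus A},\qquad 
\mathsf P_B=\sum_{A\subsetneq B}\mathsf E^0_A\,\hat{\mathsf P}_{B\setminus A}. \tag{5.1}$$

The term $A=\emptyset$ is the quantity being defined. Each term of $\hat{\mathsf P}_B$ contains one factor $\mathsf P_{B_0}$ with $B_0\subset B$, and its parent momentum is $\tilde p_{B_0}$.

The arguments below are inductions on the number of partons. Further emissions cost only logarithms, so they leave a negligible function negligible.

### 5.1 Soft limits

Let $D$ be soft. A term of (5.1) with $A\ne\emptyset$ and $D\not\subset A$ has a soft parton in $\hat\rho_{I\setminus A}$. It is negligible by induction. By (3.3), the terms with $D\subset A$ sum to

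$$\mathsf E_D\sum_{A'}\mathsf E_{A'}\,\hat\rho_{I\setminus D\setminus A'}=\mathsf E_D\,\rho_{I\setminus D}\simeq\rho_I .$$

They account for the whole left-hand side, so the term $A=\emptyset$ is negligible.

The same argument applies to $\hat{\mathsf P}_B$. With (3.4) it also covers $D\parallel n_0$. In the remaining case $D=B$, the product $n_0\cdot\tilde p_{B_0}$ is small in every term. The parent is then soft or parallel to $n_0$, where a regular function is negligible. Thus

$$\hat\rho_I\simeq0\quad(D\ \text{soft}),\qquad \hat{\mathsf P}_B\simeq0\quad(D\ \text{soft or }D\parallel n_0). \tag{5.2}$$

### 5.2 Collinear limits

Let $B\subset I$ be collinear, and split $A$ into $A'=A\setminus B$ and $A''=A\cap B$. For $A\ne\emptyset$ and $A''\ne B$, the induction hypothesis (5.3) below and (3.6) give

$$\mathsf E_A\,\hat\rho_{I\setminus A}\simeq\big(\mathsf E^0_{A''}\hat{\mathsf P}_{B\setminus A''}\big)\,\mathsf E_{A'}\,\hat\rho_{(I/B)\setminus A'} .$$

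If we add the missing term $\hat{\mathsf P}_B\hat\rho_{I/B}$, the sum over $A''$ turns the bracket into $\mathsf P_B$. For $A''=B$, (3.5) gives

$$\mathsf E_A\,\hat\rho_{I\setminus A}\simeq\mathsf P_B\,\mathsf E_{A/B}\,\hat\rho_{I\setminus A}.$$

These two classes are $\mathsf P_B$ times the terms of (5.1) for $I/B$. In the first class the parent radiates, and in the second it is emitted. Hence

$$\rho_I-\hat\rho_I\simeq\mathsf P_B\,\rho_{I/B}-\hat{\mathsf P}_B\,\hat\rho_{I/B}.$$

The first terms on the two sides agree by (3.5). The calculation is unchanged if $\rho_I$ is replaced by $\mathsf P_{B'}$. We obtain

$$\hat\rho_I\simeq\hat{\mathsf P}_B\,\hat\rho_{I/B},\qquad \hat{\mathsf P}_{B'}\simeq\hat{\mathsf P}_B\hat{\mathsf P}_{B'/B}. \tag{5.3}$$

### 5.3 Integration

Define the spin matrices and operators

$$G_I={\rm tr}\,[\mathbf S_I\hat\rho_I],\qquad \mathsf K_B=\langle\hat{\mathsf P}_B\rangle . \tag{5.4}$$

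In each term of $\mathsf K_B$, the factor $1/S_{p0}$ is evaluated at the parent momentum of that term. Note that $\mathsf K_{\{i\}}=1$.

Insert (5.1) into (2.2). The number of choices of $A$ converts $1/n!$ into $1/(|A|!\,|I\setminus A|!)$, and (4.1) gives

$$\sigma(Q^2)=\sum_n\int d\Pi_n\,{\rm Tr}\,G_I . \tag{5.5}$$

Apply the same step to (4.2), with $X$ replaced by $X/S_{p0}$. This gives the integral of $\mathsf K$ without further calculation:

$$\sum_{|B|}\int d\Pi_B\,{\rm Tr}\,\mathsf K_BX=\int d\Pi_1\,j_p\,{\rm Tr}X(p). \tag{5.6}$$

The soft functions grow only logarithmically, so $G$ and $\mathsf K$ inherit (5.2). Combining (5.3) with (4.6), we find in every collinear limit

$$G_I\simeq\mathsf K_B\,G_{I/B},\qquad \mathsf K_{B'}\simeq\mathsf K_B\,\mathsf K_{B'/B}. \tag{5.7}$$

Only collinear singularities remain. They carry no colour correlations, and the operator that describes them also describes its own singularities.

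## 6. Construction of the collinear subtraction term

For a partition $\tau$ of $I$ into clusters, let $\mathsf K_\tau=\prod_{B\in\tau}\mathsf K_B$. We define $F$ recursively by

$$G_I=\sum_\tau\mathsf K_\tau\,F_{I/\tau}. \tag{6.1}$$

The partition into single partons contributes $F_I$. The other terms are the subtraction terms.

### 6.1 Integration

Insert (6.1) into (5.5). The sum over partitions into $m$ clusters converts $1/n!$ into $1/m!$ times the symmetry factors of the clusters. Each cluster is then integrated with (5.6), which gives

$$\sigma(Q^2)=\sum_m\int d\Pi_m\,\Big(\prod_{i=1}^mj_i\Big)\,{\rm Tr}\,F_m . \tag{6.2}$$

### 6.2 Cancellation of unresolved limits

We show by induction that every $F_I$ is regular. This holds for $F_3=G_3$, since $O$ and $h$ keep three partons resolved.

Consider a point with $\delta<\delta(p)<2\delta$. Let $V$ be the number of variables entering $\delta(p)$, and put $r_l=(2\delta)^{\kappa^l}$ for $l=0,\dots,V$. The intervals $[r_l,r_l^\kappa)$ are disjoint, so one of them contains none of the variables. Call its lower end $r$.

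At least one variable lies below $r$. The gap also makes "at an angle below $r$" an equivalence relation. The point therefore belongs to one of four cases.

**(a) Some energy exceeds $\Lambda/r$.** The support of $h$ is compact, so the weights in (3.2) suppress $G_I$ exponentially. In a subtraction term, either these weights are exponentially small or a parent has large energy. The latter region is negligible because $F_{I/\tau}$ is regular.

**(b) Some parton is soft.** Then $G_I$ is negligible by (5.2). In a subtraction term the soft parton is either an argument of $F_{I/\tau}$ or a member of a larger cluster. The term is negligible by regularity in the first case and by (5.2) in the second.

**(c) Some parton is parallel to $n_0$.** The function $G_I$ does not depend on $n_0$, so this restriction costs a power of $r$ in phase space. The subtraction terms are negligible as in (b).

**(d) None of the above.** The partons form a partition $\pi$ into collinear clusters, at least one of which has several members. There are two kinds of subtraction term.

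Suppose first that every cluster of $\pi$ lies in a cluster of $\tau$. Then (5.7) gives $\mathsf K_\tau\simeq\mathsf K_\pi\mathsf K_{\tau/\pi}$. Such $\tau$ correspond one-to-one to the partitions $\tau'$ of $I/\pi$. Their sum is

$$\mathsf K_\pi\sum_{\tau'}\mathsf K_{\tau'}F_{(I/\pi)/\tau'}=\mathsf K_\pi\,G_{I/\pi}\simeq G_I .$$

In every other subtraction term, two partons from different clusters of $\tau$ lie within an angle $r$. Parent configurations with $\delta(p)<r^\kappa$ are negligible by regularity. In the remaining ones, one of the two partons is at an angle $\gtrsim r^\kappa$ from both its parent and $n_0$. Its azimuth about the parent is then confined to an interval of length $r^{1-O(\kappa)}$. Apart from the damping weights and logarithms, the size of each term of $\mathsf K$ is invariant under azimuthal rotations of the cluster. The restriction therefore costs a power of $r$, and the term is negligible.

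Thus $F_I\simeq0$ in all four cases. Since $r\le(2\delta)^{\kappa^V}$,

$$\int_{\delta<\delta(p)<2\delta}d\Pi_n\,|F_I|=O(\delta^{c})\qquad\text{for some }c>0 . \tag{6.3}$$

Summing over $\delta=2^{-l}$ shows that $|F_I|\,\delta(p)^{-c/2}$ is integrable.

It remains to check continuity in the mean. Shift one light-cone momentum by $\eta$. By (6.3) we may discard the region $\delta(p)<|\eta|^{c'}$ for a small $c'>0$. Elsewhere $G_I$ and the coefficients in $\mathsf K_\tau$ obey the Hölder bounds of Section 3.2. Because the mapping is additive, each argument of $F_{I/\tau}$ moves by $\eta$ or not at all. The induction hypothesis then gives a mean change bounded by a power of $|\eta|$. Hence $F_I$ is regular.

The bound (6.3) is on the absolute value of $F_I$. No azimuthal average is needed for the cancellation.

### 6.3 Cancellation of explicit poles

Let $\bar G$, $\bar{\mathsf K}$ and $\bar F$ be defined by (5.1), (5.4) and (6.1), using the finite quantities (4.7). In any product of emission operators the intermediate $\mathbf Z$ factors cancel. Therefore

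$$\hat\rho_I=\mathbf Z_I\,\bar{\hat\rho}_I\,\mathbf Z_I^\dagger,\qquad 
\hat{\mathsf P}_BX=\mathbf Z_{B0}\,\big[\bar{\hat{\mathsf P}}_B\,|Z_{p0}|^{-2}X\big]\,\mathbf Z_{B0}^\dagger .$$

Now insert (4.8). The factors $\mathbf Z^S$ renormalise the soft functions, the $z_i$ renormalise the $j_i$, and $z_0$ drops out:

$$\Big(\prod_{I}j_i\Big)G_I=\Big(\prod_I\bar j_i\Big)\bar G_I,\qquad 
\Big(\prod_Bj_i\Big)\mathsf K_B\,j_p^{-1}=\Big(\prod_B\bar j_i\Big)\bar{\mathsf K}_B\,\bar j_p^{-1}.$$

Induction in (6.1) gives $(\prod j_i)F_I=(\prod\bar j_i)\bar F_I$. In every channel and at every phase space point,

$$\mathcal Poles\Big(F_I\prod_{i\in I}j_i\Big)=0 . \tag{6.4}$$

The $j_i$ grow only logarithmically, so by (6.3) we may set $\epsilon=0$ under the integrals in (6.2). This proves (2.3). No terms of order $\epsilon$ in the finite remainders are needed.

## 7. Construction of the N³LO cross section

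In this section all quantities are four-dimensional finite remainders, and we omit the bars. A numerical index on $\mathsf E$ denotes the sum over all emitted sets of that size. Similarly, $\mathsf K_{3,2}$ denotes the sum over all pairs of disjoint clusters of sizes three and two, and so on. Each channel is expanded to order $\alpha_s^4$.

### 7.1 Six-parton contribution

All ingredients are at tree level, so $\mathbf S=j=1$ and

$$\hat\rho_6=\rho_6-\mathsf E_1\hat\rho_5-\mathsf E_2\hat\rho_4-\mathsf E_3\rho_3,$$

$$F_6={\rm tr}\,\hat\rho_6-\mathsf K_2F_5-(\mathsf K_3+\mathsf K_{2,2})F_4-(\mathsf K_4+\mathsf K_{3,2}+\mathsf K_{2,2,2})F_3 . \tag{7.1}$$

### 7.2 Five-parton contribution

The integrand is $j_1\cdots j_5\,{\rm Tr}F_5$ through one loop, with

$$\hat\rho_5=\rho_5-\mathsf E_1\hat\rho_4-\mathsf E_2\rho_3,\qquad 
F_5={\rm tr}\,[\mathbf S_5\hat\rho_5]-\mathsf K_2F_4-(\mathsf K_3+\mathsf K_{2,2})F_3 . \tag{7.2}$$

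### 7.3 Four-parton contribution

The integrand is $j_1\cdots j_4\,{\rm Tr}F_4$ through two loops, with

$$\hat\rho_4=\rho_4-\mathsf E_1\rho_3,\qquad F_4={\rm tr}\,[\mathbf S_4\hat\rho_4]-\mathsf K_2F_3, \tag{7.3}$$

$$\mathsf K_{\{i,k\}}=S_{ik0}\left(\frac{\mathsf P_{\{i,k\}}}{S_{\tilde p0}}-\frac{\mathsf E^0_{\{k\}}}{S_{i0}}-\frac{\mathsf E^0_{\{i\}}}{S_{k0}}\right).$$

Colour sums are understood. The parents of the three terms are $\tilde p_{ik}$, $p_i$ and $p_k$.

At lowest order, (7.3) subtracts from $\rho_4$ the NLO term

$$\begin{aligned}
&8\pi\alpha_s\sum_{k\ {\rm gluon}}e^{-E_k/\Lambda}\Big[-\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\frac{2s_{ij}}{s_{ik}s_{kj}}-\sum_i\frac{2C_i}{s_{ik}}\frac{n_0\cdot p_i}{n_0\cdot p_k}\Big]\rho_{I\setminus k}\\
&\quad+8\pi\alpha_s\sum_{\{i,k\}}e^{-x\cdot(p_i+p_k-\tilde p_{ik})}\,\frac{P_{ik}}{s_{ik}}\,\rho_{I/\{i,k\}},
\end{aligned}$$

where $P_{ik}$ is the spin-dependent Altarelli–Parisi kernel. The cancellations can be seen directly. For $k\parallel i$ the first two terms cancel, leaving the collinear limit. For soft $k$ the last two cancel, leaving the eikonal limit. They also cancel for $k\parallel n_0$.

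### 7.4 Three-parton contribution

For $q(p_1)\,\bar q(p_2)\,g(p_3)$ the integrand is

$$\begin{aligned}
h\,O\,|M_{q\bar qg}|^2\,\mathcal J_1\mathcal J_2\mathcal J_3\,\exp\Big\{&\frac N2(W_{13}+W_{23})-\frac1{2N}W_{12}\\
&-C_F(W_{10}+W_{20})-NW_{30}+a^3N\,\mathcal T\Big\}.
\end{aligned}\tag{7.4}$$

The last term is the three-loop non-dipole part of $S_{123}$, determined in the next section. Everything else is known in closed form [4,18,19]. The singlet channel $\gamma^*\to ggg$ needs only the one-loop soft and jet functions.

## 8. Construction of the $N$ colour factor

### 8.1 Colour structure

Only connected colour factors appear in $\ln S_{123}$ [20]. Through three loops there are three candidates besides the dipoles.

The structure $f^{abc}\mathbf T_1^a\mathbf T_2^b\mathbf T_3^c$ vanishes by colour conservation. The $d^{abc}$ structure from a quark loop vanishes by Furry's theorem, because the weight does not distinguish quarks from antiquarks. Terms with two structure constants and four generators reduce, by colour conservation, to dipoles and

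$$\mathbf D=\tfrac14f^{ace}f^{bde}\{\mathbf T_1^a,\mathbf T_1^b\}\{\mathbf T_2^c,\mathbf T_2^d\}+\tfrac{N^2}8\,\mathbf T_1\cdot\mathbf T_2 .$$

For a quark or antiquark, $\{\mathbf T^a,\mathbf T^b\}=\delta^{ab}/N\pm d^{abc}\mathbf T^c$. With $f^{ace}f^{bde}d^{abx}=\frac N2d^{cdx}$ this gives

$$\mathbf D=\tfrac12(C_F+\mathbf T_1\cdot\mathbf T_2).$$

This vanishes for two lines, so the dipole coefficient is $W$. For $q\bar qg$ it equals $N/4$.

Thus $\mathcal T$ is independent of $N$ and $N_F$. Of the ten non-singlet colour factors at N³LO, normalised to the Born term, it enters only the factor $N$. It does not enter the singlet terms.

### 8.2 Reduction to a known soft function

We now display the vector in the weight of a soft function as its argument. Liu and Stahlhofen computed $S_{123}(y)$ analytically through three loops for $y\propto n_3$, including the non-dipole term [25].

Their lines 1 and 2 are incoming, but the function is the same for outgoing lines. In position space the two lines along $n_3$ cancel up to a finite segment. In both cases one obtains

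$$\langle(Y_1Y_2)^\dagger(tn_3)\;Y_3[tn_3,0]\;(Y_1Y_2)(0)\rangle .$$

For incoming lines this is eq. (3.8) of [25]. For outgoing lines it holds because fields on different lines from one vertex are spacelike separated. The CPT transformation $z\to tn_3-z$ reverses the operator order and maps one case onto the other.

To pass from $y$ to $x$, we apply Sections 5 and 6 to a source made of three Wilson lines. Fix the Born directions. Since $S_{123}(x)$ does not depend on $n_0$, we may take $n_0$ away from them in this section. Put

$$y=\frac{x\cdot n_0}{n_3\cdot n_0}\,n_3,\qquad y_i=\frac{(x\cdot n_0)\,n_i+(y\cdot n_i)\,n_0}{n_i\cdot n_0},$$

so that $y_3=y$. With $|c\rangle$ the normalised Born colour state, define

$$\rho^{\rm eik}_A=e^{(x-y)\cdot P_A}\,\mathsf E_A|c\rangle\langle c|,\qquad 
\mathsf P_{iD}=e^{(x-y_i)\cdot P_D}\,\mathsf E^0_D . \tag{8.1}$$

The second operator describes a cluster made of line $i$ and partons $D$. The integrals of these two objects are $S_{123}(y)$ and $S_{i0}(y_i)$.

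The relations of Section 3.3 hold for (8.1). The weights match along line $i$ because $y_i\cdot n_i=y\cdot n_i$. They match along $n_0$ because $y_i\cdot n_0=x\cdot n_0$.

Define $F^{\rm eik}$ by (5.1), (5.4) and (6.1). A Wilson line is never emitted, and a cluster contains at most one line. The term without partons is $F_0^{\rm eik}=S_{123}(x)$. For line $i$, the factor $j_i$ in (5.6) becomes $S_{i0}(y_i)/S_{i0}(x)$. For $i=1,2$ the numerator is the ordinary threshold soft function, with $u=1$. For $i=3$ its corrections are scaleless and it equals one.

Only case (a) of Section 6.2 changes, because energies along $n_3$ are no longer damped. Every term still has a weight bounded by $e^{-c\,n_3\cdot P}$, where $P$ is the total parton momentum. A parton with energy above $\Lambda/r$ is therefore exponentially suppressed unless it belongs to the cluster of line 3. In that cluster the weights in (8.1) agree exactly at all energies, so cases (b)–(d) apply. Hence $F^{\rm eik}$ is regular.

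Solving the analogue of (6.2) for its first term gives

$$\bar S_{123}(x)=\bar S_{123}(y)\,\frac{\bar S_{10}(x)\,\bar S_{20}(x)\,\bar S_{30}(x)}{\bar S_{10}(y_1)\,\bar S_{20}(y_2)}-\sum_{n=1}^3\int d\Pi_n\Big(\prod_{k=1}^n\bar j_k\Big){\rm Tr}\,\bar F^{\rm eik}_n+O(a^4). \tag{8.2}$$

The integrals converge absolutely in four dimensions. They involve soft functions through two loops only, which are given by (4.5). Equation (8.2) therefore determines $\mathcal T$. Multiplied by the three-parton density, its integrals can be treated as further terms of the four-, five- and six-parton channels.

As a check we compare the cusp logarithms of the two sides. For a general weight vector $v$,

$$L_{ij}(v)=\ln\frac{2e^{-2\gamma_E}\,n_i\cdot n_j}{\mu^2\,(v\cdot n_i)(v\cdot n_j)} .$$

For $i=1,2$ let $\lambda_i=\ln(x\cdot n_i/y\cdot n_i)=L_{i0}(y_i)-L_{i0}(x)$. Then

$$L_{12}(y)=L_{12}(x)+\lambda_1+\lambda_2,\qquad L_{i3}(x)=L_{30}(x)-\lambda_i .$$

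It follows that

$$-\frac{L_{12}(y)}{2N}-C_F(\lambda_1+\lambda_2)+NL_{30}(x)=-\frac{L_{12}(x)}{2N}+\frac N2\big[L_{13}(x)+L_{23}(x)\big],$$

as required. The non-dipole pole of $S_{123}(y)$ was shown in [25] to agree with $\mathbf\Delta$.

## 9. Conclusions and Outlook

We have constructed local subtraction terms for three-jet production at N³LO in full colour, one order beyond [1]. Given the factorisation properties of Sections 3 and 4, the cross section is the sum (2.3) of four absolutely convergent four-dimensional integrals. Their integrands are (7.1)–(7.4), and the poles cancel analytically in each of them. Spin correlations and large-angle soft radiation need no separate treatment.

The integrated subtraction terms are known in closed form in nine of the ten non-singlet colour factors and in the singlet terms. In the colour factor $N$ we have not found a closed form for $\mathcal T$. It is fixed by the convergent integral (8.2), which we have not evaluated.

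We have not implemented the method, and its numerical efficiency remains to be studied. The exact independence of (2.3) of $\Lambda$, $n_0$ and $h$ will provide tests of an implementation.

Sections 5 and 6 do not depend on the number of jets or on the perturbative order. At leading colour the soft function is given by its dipole terms [9]. The functions $W$, $\mathcal J_q$ and $\mathcal J_g$ therefore supply all integrated subtraction terms for any number of jets at N³LO in that approximation. An extension to incoming partons would have to include mass factorisation and the violation of strict collinear factorisation.
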